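\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[capitalize,noabbrev]{cleveref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\KO}{\widetilde{KO}}
\newcommand{\KU}{\widetilde{K}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SO}{SO}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}

\title[Nonrigidity of free $A_4$-actions]{Nonrigidity of free $A_4$-actions on products of two spheres}
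\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer a question of R\"uping and Stephan: in every pair of dimensions in which $A_4$ acts freely on a finite complex homotopy equivalent to $S^m\times S^n$, it does so with several equivariant homotopy types.
Rigidity fails even for smooth actions with the same integral chain complex. For infinitely many pairs $(m,n)$ we construct exponentially many such actions on $S^m\times S^n$, as a function of $m$, which remain inequivalent after restriction to a subgroup of order two.
\end{abstract}

\maketitle

\section{Introduction}

Free actions of a finite group $G$ on finite complexes homotopy equivalent to a sphere have been understood since the work of Swan \cite{swan}. Their equivariant homotopy types are determined by one $k$-invariant, and hence by their chain complexes over $\ZZ[G]$. For products of two spheres, research has concentrated on existence, guided by the rank conjecture of Benson and Carlson \cite{bensoncarlson}; see \cite{ademsmith}. Much less is known about uniqueness. One case with a homotopy classification is that of $\ZZ/p\times\ZZ/p$ acting on $S^3\times S^3$, due to Fowler and Thatcher \cite{fowlerthatcher}.

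The alternating group $A_4$ is a test case, since its free actions are severely constrained. Oliver \cite{oliver} excluded $S^n\times S^n$ and constructed an action on $S^2\times S^3$. For a finite, free $A_4$-CW complex $X\simeq S^m\times S^n$, R\"uping, Stephan and Yal{\c c}{\i}n \cite{rsy} showed that $H^*(X/A_4;\FF_2)$ is the quotient of $H^*(BA_4;\FF_2)$ by an ideal that depends only on $m$ and $n$. R\"uping and Stephan \cite[Theorem~8.2]{rs} strengthened this to the chain level: $m$ and $n$ determine $C^*(X;\FF_2)$ up to homotopy equivalence over $\FF_2[A_4]$. They asked whether $m$ and $n$ also determine the equivariant homotopy type of $X$; see \cite[Question~8.4]{rs}. We show that this is never the case.

\begin{theorem}[see~\cref{thm:three}]\label{thm:three_intro}
Let $1\leq m\leq n$, and suppose that there is a finite, free $A_4$-CW complex homotopy equivalent to $S^m\times S^n$. Then there are at least $\max\{2,1+\lfloor m/4\rfloor\}$ equivariant homotopy types of such complexes.
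\end{theorem}

The actions in \cref{thm:three_intro} differ at the prime three, which the results of \cite{rs,rsy} do not see. This leaves open the substantial form of the question, namely whether rigidity holds at the prime two, or once the integral chain complex is fixed. Our main result is that it fails under both conditions at once, and for smooth actions on the standard product. We write $\rho$ for the Radon--Hurwitz function, so that $\rho(2^{4a+c}s)=8a+2^c$ for $s$ odd and $0\leq c\leq 3$.

\begin{theorem}[see~\cref{thm:main}]\label{thm:main_intro}
Let $k\geq 22$ be even and let $l$ be a positive integer with $k\leq\rho(l)$. There are at least $2^{k/2-9}$ smooth, free actions of $A_4$ on $S^{3k-1}\times S^{2l-1}$ such that
\begin{enumerate}
\item their integral chain complexes are all homotopy equivalent over $\ZZ[A_4]$;
\item no two of them are equivariantly homotopy equivalent, even after restriction to a subgroup of order two.
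\end{enumerate}
\end{theorem}

The orbit manifolds of these actions have isomorphic homotopy groups, isomorphic cohomology groups for every local coefficient system and, by \cite{rsy}, isomorphic mod $2$ cohomology algebras over the Steenrod algebra. Nevertheless, their number can be proportional to their dimension; see \cref{ex:numbers}.

In \cref{sec:model} we start from a sphere bundle $X\to S^m$ with a free action and find a tube $S^m\times B$ in it, where $B$ is a neighborhood of a low-dimensional sphere in the fiber $S^n$. We replace the tube by a twisted $S^m$-bundle over $B$, in the manner of a Gluck twist. This requires vector bundles of rank less than $m$ over the top cells of $\RP^n$, although $n$ is exponentially larger than $m$. They are provided in \cref{sec:bundles} by the periodicity maps of stunted projective spaces, known from the work of Adams and of Davis, Gitler and Mahowald on geometric dimension; see \cite{dgm,bdm}. We show in \cref{sec:twisting} that the twist changes neither the underlying manifold nor the chain complex, and in \cref{sec:invariant} that it changes the stable fiber homotopy type of the tangent bundle of the quotient. \cref{thm:three_intro} is proved in \cref{sec:three} by Zabrodsky mixing, a technique used for group actions in \cite{ademsmith}.

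Our results are lower bounds and not a classification. They do not address the rank conjecture or the problem of which pairs $(m,n)$ occur.

\section{Free actions from orthogonal multiplications}\label{sec:model}

Let $G=A_4$ act by rotations on $W=\RR^3$. Let $P\subset G$ be the Sylow $2$-subgroup, $C\subset P$ a subgroup of order two, and $\sigma$ the sign representation of $C$. Then $W|_C=\RR\oplus 2\sigma$, and $P$ is the normalizer of $C$. We identify equivariant vector bundles over a free $G$- or $C$-space with bundles over its quotient. In particular, $\sigma$ also denotes the tautological line bundle over $\RP^n$.

Fix an even integer $k\geq22$ and an integer $l$ with $k\leq\rho(l)$. Then $2^{k/2-1}$ divides $l$. Put
\[
m=3k-1,\quad n=2l-1,\quad d=\lfloor (k-6)/8\rfloor,\quad h=8d-2,\quad b=2l-8d.
\]
Thus $n=h+b+1$ and $n\equiv 7 \pmod 8$, and $b$ is a multiple of $8$. Since $h\leq k-8$ and $n\geq 2^{k/2}-1$, we have
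\begin{equation}\label{eq:ranges}
d\geq2,\qquad m+2h<n,\qquad b\geq 8d+8,\qquad 2k-2\geq 16d+8.
\end{equation}

By the Radon--Hurwitz theorem, there is a bilinear map $\RR^k\times\RR^l\to\RR^l$ with $|a\cdot e|=|a||e|$. Let $V=W\otimes\RR^k$ and $S^m=S(V)$. Tensoring with $W$ gives a product $V\times\RR^l\to W\otimes\RR^l$. For each $x\in S^m$, the map $e\mapsto x\cdot e$ is an isometric embedding. The orthogonal complements of the images form a $G$-vector bundle $\xi$ of rank $2l$ over $S^m$ with
\begin{equation}\label{eq:xi}
\xi\oplus\RR^l\cong S^m\times(W\otimes\RR^l).
\end{equation}
Let $p\colon X=S(\xi)\to S^m$ be its sphere bundle. We make no claim of novelty for the following extension of Oliver's example; compare the realization results in \cite{rsy}.

\begin{lemma}\label{lem:model}
The group $G$ acts freely on $X$, and $X$ is diffeomorphic to $S^m\times S^n$.
\end{lemma}
\begin{proof}
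Let $g\neq1$ be a rotation with axis spanned by the unit vector $w$. A point of $X$ fixed by $g$ has the form $(w\otimes a,w\otimes z)$ for unit vectors $a$ and $z$. There is an $e\in\RR^l$ with $a\cdot e=z$, so $w\otimes z$ is not orthogonal to $(w\otimes a)\cdot e$. This contradicts the definition of $\xi$. Nonequivariantly, $\xi$ is stably trivial of rank $2l>m$, and hence trivial.
\end{proof}

Consider the free $C$-manifold
\[
B=S((h+1)\sigma)\times D((b+1)\sigma).
\]
It is a tubular neighborhood of $S^h$ in the join $S^n=S^h*S^b$ with the antipodal action. Writing $\RP^c_a=\RP^c/\RP^{a-1}$, we have
\begin{equation}\label{eq:thom}
B/\partial B\cong S^n/S^b,\qquad (B/C)/(\partial B/C)\cong\RP^n_{b+1}.
\end{equation}

\begin{lemma}\label{lem:tube}
There is a smooth $G$-embedding $\Phi\colon G\times_C(S^m\times B)\to X$ with $p(\Phi[g,x,y])=gx$.
\end{lemma}
\begin{proof}
The group $G$ acts freely on $N=G\times_C(S^m\times S^h)$. Define $\pi\colon N\to S^m$ by $\pi[g,x,s]=gx$. Since $\dim N=m+h<2l$, the bundle $\pi^*\xi$ has a $G$-invariant unit section. This is a $G$-map $f\colon N\to X$ with $pf=\pi$.

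We choose the section in general position. The pairs of points in the same fiber of $\pi$ form a manifold of dimension $m+2h<n$. Thus we can arrange that points in different $G$-orbits have different images. Distinct points in the same orbit have different images because $G$ acts freely on $X$. Since $n-h+1>m+h$, we can also arrange that $f$ is an immersion on each fiber of $\pi$. Then $f$ is an embedding.

The normal bundle of $f$ is the quotient of the vertical tangent bundles of $p$ and $\pi$. Over $N/G=S^m\times_CS^h$, the bundle $\xi$ is stably isomorphic to $2l\sigma$ by \eqref{eq:xi}. So the normal bundle is stably isomorphic to $(2l-h-1)\sigma=(b+1)\sigma$. Its rank $b+1=n-h$ exceeds $m+h$, so it is isomorphic to $(b+1)\sigma$. The exponential map in the fibers of $p$, applied to a small disk bundle, yields $\Phi$.
\end{proof}

\section{Bundles of small rank over stunted projective spaces}\label{sec:bundles}

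Let $\varphi(c)$ be the number of integers $0<i\leq c$ with $i\equiv0,1,2,4\pmod 8$. We use the following results of Adams; see \cite[Theorems~7.3 and~7.4]{adamsvf} and \cite[Example~6.3]{adamsJ}.
\begin{enumerate}
\item[(A1)] The group $\KO(\RP^c)$ is cyclic of order $2^{\varphi(c)}$ with generator $\sigma-1$. If $a<c$ is a multiple of $8$, then the collapse map identifies $\KO(\RP^c_{a+1})$ with the subgroup generated by $2^{a/2}(\sigma-1)$.
\item[(A2)] If $c\equiv7\pmod8$, then complexification $\KO(\RP^c)\to\KU(\RP^c)$ is an isomorphism.
\item[(A3)] Two elements of $\KO(\RP^c)$ with the same stable fiber homotopy type are equal.
\end{enumerate}
We also use Toda's theorem that the identity of $\RP^8$ has stable order $16$; see \cite[Corollary~3 to Theorem~4.3]{toda}.

For a multiple $a$ of $8$, put $T_a=\RP^{a+8d}_{a+1}$. By (A1), the group $\KO(T_a)$ is cyclic of order $2^{4d}$. Maps as in the next lemma are known from \cite{dgm,bdm}. We include the proof because we need the range in which they exist unstably.

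\begin{lemma}\label{lem:periodicity}
If $a\geq 8d+8$ is a multiple of $8$, then there is a map $T_{a+8}\to T_a$ that induces an isomorphism on $\KO$.
\end{lemma}
\begin{proof}
We first work stably. For $Q=\RP^{a+8d+8}_{a+1}$, there are cofiber sequences
\[
Q_0\to Q\xrightarrow{q}T_{a+8}\qquad\text{and}\qquad T_a\xrightarrow{i}Q\xrightarrow{q'}Q_1,
\]
where $Q_0$ and $Q_1$ consist of the bottom eight cells and the top eight cells. Both are Thom spaces of multiples of $\sigma$ over $\RP^7$, and $8\sigma$ is trivial over $\RP^7$. Hence $Q_0$ and $Q_1$ are suspensions of $\RP^8$, and their identities are annihilated by $16$.

It follows that $16\id_Q=\psi q$ for some $\psi\colon T_{a+8}\to Q$, and that $q'\psi q=16q'=0$. Thus $q'\psi$ factors through a map $\Sigma Q_0\to Q_1$. This map is null, since $\Sigma Q_0$ has dimension $a+9$, the bottom cell of $Q_1$ has dimension $a+8d+1$, and $d\geq2$. So $\psi=i\phi$ for some $\phi\colon T_{a+8}\to T_a$.

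Let $\gamma$ generate $\KO(Q)$. By (A1), the map $q^*$ is injective with image generated by $16\gamma$. Since $q^*\phi^*i^*\gamma=16\gamma$, the class $\phi^*i^*\gamma$ is a generator. Thus $\phi^*$ is a surjection between groups of the same order.

Finally, $T_a$ is $a$-connected and $\dim T_{a+8}\leq2a$. Hence $\phi$ desuspends by the Freudenthal suspension theorem.
\end{proof}

Note that $\RP^n_{b+1}$ is the $n$-skeleton of $T_b=\RP^{n+1}_{b+1}$. By (A1), the group $\KO(\RP^n_{b+1})$ is cyclic of order $2^{4d-1}$, and restriction from $T_b$ is surjective.

\begin{proposition}\label{prop:bundles}
Every element of $2\KO(\RP^n_{b+1})$ is the stable class of a vector bundle $\eta$ of rank $2k-2$ whose pullback to $S^n/S^b$ is trivial.
\end{proposition}
\begin{proof}
Composing the maps of \cref{lem:periodicity} gives a map $\phi\colon T_b\to T_{8d+8}$ that induces an isomorphism on $\KO$. The target has dimension $16d+8\leq2k-2$, so each of its stable classes is represented by a bundle of rank $2k-2$. The stable map $2\id$ of $T_b$ desuspends to a map $\delta\colon T_b\to T_b$. Pulling back along
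\[
\RP^n_{b+1}\subset T_b\xrightarrow{\delta}T_b\xrightarrow{\phi}T_{8d+8}
\]
yields a bundle of rank $2k-2$ in each class of $2\KO(\RP^n_{b+1})$.

It remains to show that $S^n/S^b\to T_b\xrightarrow{\delta}T_b$ is null. The collapse map $S^n\to S^n/S^b$ and the inclusion of a hemisphere of $S^{b+1}$ define a homotopy equivalence $S^n\vee S^{b+1}\simeq S^n/S^b$. On $S^n$, the map to $T_b$ factors through the null-homotopic map $S^n\to\RP^n\subset\RP^{n+1}$. On $S^{b+1}$, it represents an element of $\pi_{b+1}(T_b)\cong\ZZ/2$, and this group is annihilated by $\delta$.
\end{proof}

\section{Twisted actions with equivalent chain complexes}\label{sec:twisting}

Choose unit vectors $w\in W^C$ and $e_1\in\RR^k$, and put $x_0=w\otimes e_1$. As a representation of $C$,
\[
V=U\oplus(2k-2)\sigma,\qquad\text{where}\quad U=(W\otimes e_1)\oplus(w\otimes e_1^\perp).
\]
The whole orbit $Gx_0$ lies in $U$.

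Let $\eta$ be a bundle as in \cref{prop:bundles}. By \eqref{eq:thom}, we can view $\eta$ as a smooth Euclidean $C$-vector bundle over $B$ with an equivariant trivialization near $\partial B$. This trivialization extends nonequivariantly over $B$. The sphere bundle
\[
E_\eta=S\bigl(U\oplus(\eta\otimes\sigma)\bigr)\to B
\]
is a free $C$-manifold, and it is identified with $S^m\times B$ near its boundary.

\begin{definition}
Let $X^\circ$ be the complement in $X$ of the interior of the image of $\Phi$. The \emph{twist of $X$ by $\eta$} is the closed, smooth, free $G$-manifold
\[
X_\eta=X^\circ\cup_\Phi(G\times_CE_\eta).
\]
\end{definition}

\begin{proposition}\label{prop:same}
The manifold $X_\eta$ is diffeomorphic to $S^m\times S^n$. The singular chain complexes $C_*(X_\eta)$ and $C_*(X)$ are homotopy equivalent over $\ZZ[G]$.
\end{proposition}
\begin{proof}
Nonequivariantly, $E_\eta$ is diffeomorphic to $S^m\times B$ relative to a neighborhood of the boundary. Thus $X_\eta$ is diffeomorphic to $X$, and the first claim follows from \cref{lem:model}.

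Put $T=G\times_CB$, and let $\pi\colon E\to T$ denote either of the sphere bundles $G\times_CE_\eta$ and $G\times_C(S^m\times B)$. The $C$-fixed vector $x_0\in U$ defines a $G$-section. The bundle $E/G\to T/G$ is orientable, since $\eta$ is pulled back from a simply connected space and $\sigma$ occurs an even number of times in $V$. Thus there is a Thom class in $H^m(E/G;\ZZ)$, characterized by vanishing on the section and restricting to the orientation class on each fiber.

The two bundles agree over $\partial T$. We orient them compatibly, so that their Thom classes agree there as well. Restriction of cochains is surjective, so we can choose representing cocycles that agree on $\partial E/G$. Let $u$ be the pullback of such a cocycle to $E$. By the Leray--Hirsch theorem, the $\ZZ[G]$-chain map
\[
C_*(E)\to D_*=C_*(T)\oplus C_{*-m}(T),\qquad c\mapsto\bigl(\pi_*c,\pi_*(c\cap u)\bigr),
\]
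is a quasi-isomorphism. Its restriction to $C_*(\partial E)$ is the same for both choices of $E$. By excision, $C_*(X_\eta)$ and $C_*(X)$ are therefore both quasi-isomorphic to the pushout of
\[
C_*(X^\circ)\leftarrow C_*(\partial E)\to D_*.
\]
As they are bounded below complexes of free $\ZZ[G]$-modules, they are homotopy equivalent.
\end{proof}

\section{Distinguishing the twisted actions}\label{sec:invariant}

Since $G$ has no subgroup of index two and $m\neq n$, it acts trivially on the homology of $X_\eta$. We extract an invariant of the restricted $C$-action from the tangent bundle.

\begin{lemma}\label{lem:invariant}
Let $M$ be a smooth, free $C$-manifold diffeomorphic to $S^m\times S^n$ such that $C$ acts trivially on $H^*(M;\ZZ)$. Suppose that there is a $C$-map $f\colon S^n\to M$ from the sphere with the antipodal action, and let $\bar f\colon\RP^n\to M/C$ be the induced map. Then
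\[
t(M)=\bar f^*\bigl(T(M/C)-(m+n)\bigr)\in\KO(\RP^n)
\]
is independent of $f$. If $M'$ is another such manifold and is $C$-homotopy equivalent to $M$, then $t(M)=t(M')$.
\end{lemma}
\begin{proof}
Let $y$ be the generator of $H^2(BC;\ZZ)$. Since $m$ and $n$ are odd and $H^*(BC;\ZZ)$ vanishes in odd degrees, the Serre spectral sequence of $M/C\to BC$ shows that $y^i$ generates $H^{2i}(M/C;\ZZ)$ for $0<2i<m+n$.

Put $\lambda=\sigma\otimes\CC-1\in\KU(M/C)$. In the Atiyah--Hirzebruch spectral sequence, $\lambda^i$ is represented by $y^i$. By induction on the skeletal filtration, every element of $\KU(M/C)$ is the sum of a polynomial in $\lambda$ without constant term and a multiple of $\beta$. Here $\beta$ is the pullback of a generator of $\KU(S^{m+n})$ along a map of degree one. As $\lambda^2=-2\lambda$, we can write
\[
\bigl(T(M/C)-(m+n)\bigr)\otimes\CC=\mu\lambda+\nu\beta\qquad\text{with }\mu,\nu\in\ZZ.
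\]
After pulling back to $M$, the left-hand side and $\lambda$ vanish, while $\beta$ has infinite order. Thus $\nu=0$. Since $\bar f^*\sigma=\sigma$, it follows from (A2) that $t(M)=\mu(\sigma-1)$ for every $f$.

Let $g\colon M\to M'$ be a $C$-homotopy equivalence. By a theorem of Atiyah \cite[Theorem~3.6]{atiyah}, the bundles $T(M/C)$ and $\bar g^*T(M'/C)$ are stably fiber homotopy equivalent. We may compute $t(M')$ with the map $gf$. Hence $t(M)$ and $t(M')$ have the same stable fiber homotopy type, and they are equal by (A3).
\end{proof}

\begin{proposition}\label{prop:computation}
There is an injective homomorphism $\kappa\colon\KO(\RP^n_{b+1})\to\KO(\RP^n)$ such that for every $\eta$ as in \cref{prop:bundles}, the class $t(X_\eta)$ is defined and
\[
t(X_\eta)=(2k+2l)(\sigma-1)-2\kappa([\eta]),
\]
where $[\eta]$ is the stable class of $\eta$.
\end{proposition}
\begin{proof}
The fiber of $p$ over any point $x\in S(w\otimes\RR^k)$ is the sphere
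\[
F=S(w^\perp\otimes\RR^l)=S(2l\sigma).
\]
We identify $F$ with $p^{-1}(x_0)$. It meets the image of $\Phi$ in the copies
\[
B_g=\{\Phi[g,g^{-1}x_0,y]\mid y\in B\}
\]
of $B$, one for each coset $gC$. Since $g^{-1}x_0$ lies in $S(U)$, the pair $(g^{-1}x_0,y)$ is also a point of $E_\eta$. Thus the inclusion of $F\cap X^\circ$ extends to a $C$-embedding $F\to X_\eta$. In particular, $t(X_\eta)$ is defined.

Let $\nu_\eta$ be the normal bundle of this embedding. The bundle $\nu_\eta\oplus\RR$ is obtained from $F\times V$ by replacing, over each $B_g$, the $g$-translate of the summand $(2k-2)\sigma$ by the $g$-translate of $\eta\otimes\sigma$. Moreover, $TF\oplus\RR=2l\sigma$ and $V|_C=\RR^k\oplus2k\sigma$. Hence $t(X_\eta)$ is the sum of $(2k+2l)(\sigma-1)$ and one class for each $C$-orbit of the copies $B_g$, supported in the image of that orbit in $F/C=\RP^n$.

If $g\notin P$, then $C$ does not fix the coset $gC$, so $B_g$ embeds in $F/C$. Its contribution is zero because $\eta$ is nonequivariantly trivial relative to $\partial B$.

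There remain the two $C$-invariant copies $B_1$ and $B_{g'}$, where $g'\in P\setminus C$. By \eqref{eq:thom}, they define collapse maps $c_1,c_{g'}\colon\RP^n\to\RP^n_{b+1}$. Their contributions are $\sigma\cdot c_1^*[\eta]$ and $\sigma\cdot c_{g'}^*[\eta]$. Multiplication by $\sigma$ acts as $-1$ on $\KO(\RP^n)$, because $\sigma(\sigma-1)=-(\sigma-1)$. It now suffices to show that $c_1^*=c_{g'}^*$ and that $\kappa=c_1^*$ is injective.

We have $g'x_0=-x_0$, so $B_{g'}$ is parametrized by $y\mapsto g'\Phi[1,-x_0,y]$. Choose a path $x_s$ from $x_0$ to $-x_0$ in $S(w\otimes\RR^k)$. Then $y\mapsto\Phi[1,x_s,y]$ is an isotopy of $C$-embeddings $B\to F$. Thus $c_1$ and $c_{g'}$ differ, up to homotopy, by a self-map of $\RP^n$ that is induced by a linear automorphism of $w^\perp\otimes\RR^l$. Such a map preserves $\sigma$ and therefore acts as the identity on $\KO(\RP^n)$.

The core of $B_1/C$ is an embedding $\RP^h\to\RP^n$ that is nontrivial on fundamental groups. It is homotopic to the standard embedding, and isotopic to it since $2h+2\leq n$. By uniqueness of tubular neighborhoods, $c_1$ is homotopic to the standard collapse map followed by a homeomorphism of $\RP^n_{b+1}$. Hence $c_1^*$ is injective by (A1).
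\end{proof}

\begin{theorem}\label{thm:main}
Let $k\geq22$ be even, $k\leq\rho(l)$, and $d=\lfloor(k-6)/8\rfloor$. There are $2^{4d-3}\geq2^{k/2-9}$ smooth, free $A_4$-actions on $S^{3k-1}\times S^{2l-1}$ whose integral chain complexes are homotopy equivalent over $\ZZ[A_4]$, and whose restrictions to a subgroup of order two are pairwise not equivariantly homotopy equivalent.
\end{theorem}
\begin{proof}
By \cref{prop:bundles}, the class $2[\eta]$ takes every value in the group $4\KO(\RP^n_{b+1})$, which has order $2^{4d-3}$. Choose one bundle $\eta$ for each value. By \cref{prop:same}, the manifolds $X_\eta$ are diffeomorphic to $S^m\times S^n$ and have equivalent chain complexes. By \cref{prop:computation} and \cref{lem:invariant}, they are pairwise not $C$-homotopy equivalent. Finally, $d\geq(k-12)/8$ since $k$ is even.
\end{proof}

All subgroups of order two in $A_4$ are conjugate. Thus the actions remain inequivalent if equivalences are allowed to be twisted by an automorphism of $A_4$.

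\begin{example}\label{ex:numbers}
For $k=8j$ with $j\geq3$, we can take $l=2^{4j-1}$. Then $n=2^{4j}-1$ and $d=j-1$, so \cref{thm:main} provides $(n+1)/128$ actions on $S^{24j-1}\times S^n$. For instance, there are $32$ such actions on $S^{71}\times S^{4095}$.
\end{example}

\begin{remark}
The proof uses only that $G$ is a finite subgroup of $\SO(3)$ without a subgroup of index two, and that the normalizer of $C$ is a Klein four group. Hence \cref{thm:main} holds verbatim for the simple group $A_5$.
\end{remark}

\section{Changing a free action at the prime three}\label{sec:three}

In this section $m$ and $n$ are arbitrary. We continue to write $G=A_4$. The projection $G\to G/P=C_3$ induces an isomorphism on cohomology with coefficients in $\FF_3$. Let $y$ be a generator of $H^2(BC_3;\FF_3)\cong H^2(BG;\FF_3)$.

\begin{lemma}\label{lem:mixing}
Let $2\leq m<n$. Let $X$ be a finite, free $G$-CW complex and $Z$ a finite, free $C_3$-CW complex, both homotopy equivalent to $S^m\times S^n$. Then there is a finite, free $G$-CW complex $X'\simeq S^m\times S^n$ with an isomorphism
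\[
H^*(X'/G;\FF_3)\cong H^*(Z/C_3;\FF_3)
\]
of algebras over the Steenrod algebra that preserves $y$.
\end{lemma}
\begin{proof}
We regard $Z$ as a $G$-space through $G\to C_3$. We work with $G$-spaces up to equivariant maps that are nonequivariant weak equivalences, that is, with fibrations over $BG$. Choose homotopy equivalences of $X$ and $Z$ with $S^m\times S^n$, and put $A=(S^m\times S^n)_\QQ$.

The rationalized actions on $X$ and $Z$ are classified by pointed maps $BG\to B\Aut(A)$. Both actions are trivial on homology, since $m\neq n$ and $G$ has no subgroup of index two. The kernel of $\pi_0\Aut(A)\to\Aut(H^*(A;\QQ))$ is unipotent and hence torsion-free; see \cite[Theorem~6.1]{sullivan}. The higher homotopy groups of $B\Aut(A)$ are rational vector spaces. It follows that both classifying maps are null as pointed maps. Thus $X_\QQ$ and $Z_\QQ$ are equivalent to $A$ with the trivial action, compatibly with the chosen identifications.

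Let $X'$ be a free $G$-CW model for the homotopy pullback of
\[
X[1/3]\to A\leftarrow Z_{(3)}.
\]
Nonequivariantly, this is the arithmetic square of $S^m\times S^n$, so $X'\simeq S^m\times S^n$. The maps
\[
X'/G\to EG\times_GZ_{(3)}\leftarrow EG\times_GZ\to Z/C_3
\]
induce isomorphisms on mod $3$ cohomology. For the last one, note that its homotopy fiber is $BP$. This gives the stated isomorphism.

It remains to make $X'$ finite. The space $X'/G$ has finite type, as its fundamental group is finite and its universal cover has finitely generated homology. Let $L$ be a $\ZZ[G]$-module. After inverting $3$, the group $H^i(X'/G;L)$ becomes $H^i(X/G;L[1/3])$. After localizing at $3$, it injects into $H^i(Z/C_3;L_{(3)})$ by restriction to a Sylow $3$-subgroup. Hence it vanishes for $i>\max\{\dim X,\dim Z\}$. By Wall's theorems \cite{wall}, the space $X'/G$ is finitely dominated, with a finiteness obstruction in $\widetilde K_0(\ZZ[A_4])$. This group is zero by \cite{reinerullom}. So $X'/G$ is homotopy equivalent to a finite complex, and we replace $X'$ by its universal cover.
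\end{proof}

\begin{theorem}\label{thm:three}
Let $1\leq m\leq n$. If there is a finite, free $A_4$-CW complex homotopy equivalent to $S^m\times S^n$, then there are at least $\max\{2,1+\lfloor m/4\rfloor\}$ such complexes whose orbit spaces are pairwise not homotopy equivalent.
\end{theorem}
\begin{proof}
We have $m\neq n$ by \cite{oliver} and $m\neq1$ by \cite[Proposition~4.3]{blaszczyk}. The dimensions are not both even, since $12$ divides the Euler characteristic. By \cite[Theorems~1.2 and~1.3]{rsy}, the numbers $m+1$ and $n+1$ are the degrees of the generators of a Steenrod closed parameter ideal in $H^*(BA_4;\FF_2)$. In their classification, a generator of degree $4$ occurs only together with one of degree $3$ or $6$. Thus $m=3$ forces $n=5$. We conclude that either $(m,n)=(2,3)$, or $\{m,n\}=\{o,e\}$ with $o\geq5$ odd and $e\geq2$.

A homotopy equivalence between orbit spaces sends $y$ to $\pm y$. By \cref{lem:mixing}, it suffices to find enough free $C_3$-actions $Z$ on $S^m\times S^n$ such that the algebras $H^*(Z/C_3;\FF_3)$ are pairwise not isomorphic by an isomorphism that commutes with Steenrod operations and sends $y$ to $\pm y$. Let $\chi$ be a faithful complex character of $C_3$ with first Chern class $y$.

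Suppose that $(m,n)=(2,3)$. Let $H$ be the Hopf line bundle over $S^2$, with first Chern class $z$, and let $C_3$ act trivially on $S^2$. Put
\[
Z_0=S^2\times S(2\chi),\qquad Z_1=S\bigl((H\otimes\chi)\oplus(\overline H\otimes\overline\chi)\bigr).
\]
Both are free actions on $S^2\times S^3$, because $H\oplus\overline H$ is trivial. The Euler classes of these sphere bundles in $H^4(S^2\times BC_3;\FF_3)$ are $y^2$ and $-y^2-2yz$. By the Gysin sequence, $y^2$ vanishes in $Z_0/C_3$ but not in $Z_1/C_3$.

In the other case, put $s=\min\{\lfloor e/2\rfloor,\lfloor o/4\rfloor\}$. Then $s\geq\max\{1,\lfloor m/4\rfloor\}$. For $0\leq j\leq s$, consider the free action
\[
Z_j=S\bigl(\tfrac{o+1}{2}\chi\bigr)\times S(j\chi\oplus\RR^{e+1-2j}).
\]
The second factor has a fixed point, so $Z_j/C_3$ retracts onto a lens space of dimension $o$. Thus $y^i\neq0$ for $2i<o$. The tangent bundle of $Z_j/C_3$ is stably $(j+\frac{o+1}{2})\chi$, so its total Pontryagin class modulo $3$ is $(1+y^2)^{j+(o+1)/2}$. By Wu's theorem, this class is determined by the mod $3$ cohomology algebra and its Steenrod operations; see \cite[\S19]{milnorstasheff}. An isomorphism as above for $j<j'$ would therefore give $(1+y^2)^{j'-j}=1$. The component of the left-hand side in degree $4(j'-j)\leq4s<o$ is $y^{2(j'-j)}\neq0$, a contradiction.
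\end{proof}

At the prime two, our construction needs the smaller sphere to be large enough to carry the bundles of \cref{prop:bundles}. We do not know what happens below this range.

\begin{question}
What is the smallest $m$ for which there are two finite, free $A_4$-CW complexes homotopy equivalent to some $S^m\times S^n$ whose restrictions to the Sylow $2$-subgroup are not equivariantly homotopy equivalent?
\end{question}

\end{document}
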